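\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\XX}{\mathfrak X}

\begin{document}

\title{The Cauchy--Schwarz inequality and the\\ Bannai--Ito multiplicity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greaves and Zhu used quantum entropy to prove two inequalities for the multiplicities of a symmetric $Q$-polynomial association scheme, thereby settling conjectures of Bannai and Ito and of Stanton.
We give a short, self-contained proof of both inequalities.
It consists of one trace computation and one application of the Cauchy--Schwarz inequality.
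\end{abstract}

\section{Introduction}

In a \textbf{distance-regular graph}, the size of the intersection of two spheres is determined by their radii and the distance between their centres.
In particular, all spheres of radius $i$ have the same size $k_i$.
A counting argument shows that the \textbf{valencies} $k_0,\ldots,k_d$, where $d$ is the diameter, are unimodal, with $k_i\leqslant k_{i+1}$ and $k_i\leqslant k_{d-i}$ for $i<d/2$; see Taylor and Levingston~\cite{TaylorLevingston}.

In the theory of association schemes, the notion dual to a distance-regular graph is that of a \textbf{$Q$-polynomial scheme}.
The role of the valencies passes to the \textbf{multiplicities} $m_0,\ldots,m_d$, which are dimensions of eigenspaces, and the counting argument is no longer available.
In 1984, Bannai and Ito~\cite[p.~205]{BannaiIto} conjectured that unimodality nevertheless survives.
Stanton made the corresponding conjecture for the two valency inequalities above; see \cite[Conjecture~1.3]{SaganCaughman}.

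The dual-thin case of Stanton's conjecture is due to Sagan and Caughman~\cite{SaganCaughman}, and the case of $Q$-polynomial distance-regular graphs to Pascasio~\cite{Pascasio}.
Further partial results are surveyed in \cite[Section~1]{GreavesZhu}.
Both conjectures were recently settled by Greaves and Zhu, and our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{GreavesZhu}}]\label{thm:main}
Suppose that a symmetric association scheme has multiplicities $m_0,\ldots,m_d$, listed in a $Q$-polynomial ordering.
If $a,b,c\geqslant0$ are integers whose sum is at most $d$, then
\begin{align}
 m_{a+b}m_{b+c}&\geqslant m_bm_{a+b+c},\label{eq:first}\\
 m_{a+b}m_{a+c}&\geqslant m_bm_c.\label{eq:second}
\end{align}
\end{theorem}

The proof in \cite{GreavesZhu}, which is the only earlier one we know of, builds projections on tensor powers, determines their partial traces, and then invokes the strong subadditivity and weak monotonicity of quantum entropy, due to Lieb and Ruskai~\cite{LiebRuskai}.
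We need none of these steps, and we work only with matrices indexed by the points of the scheme.
We place two diagonal matrices between two primitive idempotents.
Because diagonal matrices commute, this product has two factorisations.
We take the inner product of the two, rotate the resulting trace, and apply the Cauchy--Schwarz inequality.
The outcome is a bound for arbitrary symmetric schemes (Theorem~\ref{thm:general}), of which \eqref{eq:first} and \eqref{eq:second} are two instances.

The rotation is an analogue of the tetrahedral symmetry of $6j$-symbols.
Christandl, \c{S}ahino\u{g}lu and Walter~\cite{ChristandlSahinogluWalter} used that symmetry, together with asymptotic representation theory of the symmetric group, to reprove the entropy inequalities themselves.
Their argument is the closest precedent we know for ours, although we use none of their results.

As observed in \cite{GreavesZhu}, the two conjectures are special cases of Theorem~\ref{thm:main}.
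The first comes from \eqref{eq:first} with $(a,b,c)=(1,i-1,1)$.

\begin{corollary}[Bannai--Ito multiplicity conjecture]
In the setting of Theorem~\ref{thm:main}, we have $m_i^2\geqslant m_{i-1}m_{i+1}$ for $0<i<d$.
In particular, the multiplicities are unimodal.
\end{corollary}

The second comes from \eqref{eq:second} with $b=c=i$ and $a\in\{1,d-2i\}$.

\begin{corollary}[Stanton's conjecture]
In the setting of Theorem~\ref{thm:main}, we have $m_i\leqslant\min\{m_{i+1},m_{d-i}\}$ for $0\leqslant i<d/2$.
\end{corollary}

Section~\ref{sec:schemes} fixes notation and records the one consequence of the $Q$-polynomial property that we use.
Section~\ref{sec:proof} contains the trace computation, the general bound, and the proof of Theorem~\ref{thm:main}.

\section{\texorpdfstring{$Q$-polynomial}{Q-polynomial} association schemes}\label{sec:schemes}

Everything in this section is classical; see \cite{BannaiIto,BrouwerCohenNeumaier,Delsarte}.

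Let $\XX$ be a set of $v$ points.
All our matrices are real, with rows and columns indexed by $\XX$.
A \textbf{symmetric association scheme} with $d$ classes is given by non-zero symmetric $\{0,1\}$-matrices $A_0=I,A_1,\ldots,A_d$ whose sum is the all-ones matrix $J$ and whose span is closed under matrix multiplication.
This span has a basis of \textbf{primitive idempotents} $E_0=v^{-1}J,E_1,\ldots,E_d$, which satisfy
\[
 E_i^\top=E_i,\qquad E_iE_j=\delta_{ij}E_i,\qquad E_0+\cdots+E_d=I.
\]
The \textbf{multiplicities} are the positive integers $m_i:=\rank(E_i)=\Tr(E_i)$.

The span is closed under the entrywise product $\circ$ as well, so there are real numbers $q_{ij}^h$, the \textbf{Krein parameters}, such that
\begin{equation}\label{eq:Krein}
 E_i\circ E_j=\frac1v\sum_{h=0}^d q_{ij}^hE_h.
\end{equation}
It is convenient to rescale them by setting
\[
 \theta_{ijh}:=\sum_{u,w\in\XX}[E_i]_{u,w}[E_j]_{u,w}[E_h]_{u,w}
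 =\Tr\bigl((E_i\circ E_j)E_h\bigr)=\frac{m_hq_{ij}^h}{v}.
\]
Then $\theta_{ijh}$ is symmetric in its three indices, and
\begin{equation}\label{eq:theta}
 (E_i\circ E_j)E_h=\frac{\theta_{ijh}}{m_h}E_h.
\end{equation}

The ordering of the idempotents is \textbf{$Q$-polynomial} if $q_{1j}^h$ is zero for $|j-h|>1$ and non-zero for $|j-h|=1$.
We include the proof of the familiar triangle property of such orderings.

\begin{proposition}\label{prop:triangle}
Let $i,j,h\in\{0,\ldots,d\}$.
In a $Q$-polynomial ordering, $\theta_{ijh}=0$ if $h>i+j$, and $\theta_{ijh}\neq0$ if $h=i+j$.
\end{proposition}

\begin{proof}
For $n<d$, the product $E_1\circ E_n$ is a combination of $E_0,\ldots,E_{n+1}$ with non-zero last coefficient.
By induction, each $E_n$ is therefore obtained by applying a polynomial $p_n$ of degree exactly $n$ to the entries of $E_1$.
We may assume that $i+j\leqslant d$.
Then $p_ip_j$ is a combination of $p_0,\ldots,p_{i+j}$ with non-zero last coefficient.
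Apply this identity to the entries of $E_1$ and compare with \eqref{eq:Krein}.
\end{proof}

\section{Diagonal matrices and multiplicity inequalities}\label{sec:proof}

Until the proof of Theorem~\ref{thm:main}, the symmetric scheme and the ordering of its idempotents are arbitrary.
The indices $h,i,j,k,\ell,r,s$ lie in $\{0,\ldots,d\}$.

\subsection{A trace computation}

For $x\in\XX$, let $\Delta_i(x)$ be the diagonal matrix whose diagonal is row $x$ of $E_i$.
Up to a factor of $v$, this is a \textbf{dual adjacency matrix} of Terwilliger~\cite{Terwilliger}.
We consider matrix-valued functions of a pair $(x,y)\in\XX^2$, with the Euclidean inner product and norm
\[
 \langle M,N\rangle:=\sum_{x,y\in\XX}\Tr\bigl(M(x,y)N(x,y)^\top\bigr),
 \qquad
 \|M\|^2:=\langle M,M\rangle.
\]

\begin{lemma}\label{lem:norm}
For all $h,i,j,k,\ell$, we have
\[
 \bigl\|E_j\,\Delta_i(x)\,E_h\,\Delta_k(y)\,E_\ell\bigr\|^2
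 =\frac{\theta_{ijh}\,\theta_{k\ell h}}{m_h},
\]
and the same holds with $x$ and $y$ interchanged.
\end{lemma}

\begin{proof}
Write $X=\Delta_i(x)$ and $Y=\Delta_k(y)$.
The $(u,w)$-entry of $\sum_xXE_jX$ is
\[
 \sum_{x\in\XX}[E_i]_{x,u}[E_j]_{u,w}[E_i]_{x,w}=[E_i]_{u,w}[E_j]_{u,w}.
\]
Thus $\sum_xXE_jX=E_i\circ E_j$, and likewise $\sum_yYE_\ell Y=E_k\circ E_\ell$.
By the cyclic property of the trace,
\begin{align*}
 \|E_jXE_hYE_\ell\|^2
 &=\sum_{x,y\in\XX}\Tr\bigl((XE_jX)E_h(YE_\ell Y)E_h\bigr)\\
 &=\Tr\bigl((E_i\circ E_j)E_h(E_k\circ E_\ell)E_h\bigr).
\end{align*}
Now use \eqref{eq:theta} twice, together with $\Tr(E_h)=m_h$.
Interchanging $x$ and $y$ only renames the summation variables.
\end{proof}

Lemma~\ref{lem:norm} is a variant of the classical expression of a Krein parameter as a sum of squares; see Cameron, Goethals and Seidel~\cite{CameronGoethalsSeidel}.

\subsection{Rotating the trace}

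The next proof begins by inserting $I=\sum_hE_h$ at a place where only one term can survive.
This device appears in Suzuki's work~\cite{Suzuki}, following ideas of Dickie; see Martin~\cite{Martin} for a diagrammatic account.
A similar collapse to one term occurs in the proof of \cite[Theorem~3.4]{GreavesZhu}.

\begin{theorem}\label{thm:general}
Suppose that $i,j,k,\ell,r,s$ are such that, for all $h$,
\[
 \theta_{ijh}\theta_{k\ell h}\neq0\iff h=r
 \qquad\text{and}\qquad
 \theta_{jkh}\theta_{i\ell h}\neq0\iff h=s.
\]
Then $m_rm_s\geqslant m_jm_\ell$.
\end{theorem}

\begin{proof}
The diagonal matrices $X=\Delta_i(x)$ and $Y=\Delta_k(y)$ commute, so we may set
\[
 M:=E_jXYE_\ell=E_jYXE_\ell.
\]
In each product, insert $I=\sum_hE_h$ between the two diagonal factors.
By Lemma~\ref{lem:norm} and the hypothesis, exactly one term of each sum is non-zero.
Hence $M\neq0$ and
\begin{equation}\label{eq:two-ways}
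 M=E_jXE_rYE_\ell=E_jYE_sXE_\ell.
\end{equation}
Put $\Theta:=\theta_{ijr}\theta_{k\ell r}\theta_{jks}\theta_{i\ell s}$.
Applying Lemma~\ref{lem:norm} to both factorisations gives
\begin{equation}\label{eq:exact}
 \|M\|^4
 =\frac{\theta_{ijr}\theta_{k\ell r}}{m_r}\cdot\frac{\theta_{jks}\theta_{i\ell s}}{m_s}
 =\frac{\Theta}{m_rm_s},
\end{equation}
and in particular $\Theta>0$.

Next, take the inner product of the two factorisations in \eqref{eq:two-ways}, and move the last two factors of the trace to the front:
\begin{align*}
 \|M\|^2
 &=\sum_{x,y\in\XX}\Tr\bigl(E_jXE_rYE_\ell XE_sY\bigr)\\
 &=\sum_{x,y\in\XX}\Tr\bigl(E_sYE_jXE_rYE_\ell X\bigr)
 =\bigl\langle E_sYE_jXE_r,\;E_sXE_\ell YE_r\bigr\rangle.
\end{align*}
Lemma~\ref{lem:norm} also gives the norms of the two arguments of this inner product.
By the Cauchy--Schwarz inequality,
\[
 \|M\|^4
 \leqslant\frac{\theta_{jks}\theta_{ijr}}{m_j}\cdot\frac{\theta_{i\ell s}\theta_{k\ell r}}{m_\ell}
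 =\frac{\Theta}{m_jm_\ell}.
\]
Comparison with \eqref{eq:exact} yields $m_rm_s\geqslant m_jm_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t:=a+b+c$.
By Proposition~\ref{prop:triangle} and the symmetry of $\theta$, the product $\theta_{abh}\theta_{cth}$ vanishes unless $h\leqslant a+b$ and $t\leqslant c+h$, that is, unless $h=a+b$.
For this value of $h$, both factors are non-zero by the same proposition.
Therefore
\[
 \theta_{abh}\theta_{cth}\neq0\iff h=a+b,
\]
and the same is true after any permutation of $a,b,c$.
The hypothesis of Theorem~\ref{thm:general} thus holds for both of the choices
\begin{align*}
 (i,j,k,\ell)&=(a,b,c,t), & (r,s)&=(a+b,\,b+c),\\
 (i,j,k,\ell)&=(a,b,t,c), & (r,s)&=(a+b,\,a+c).
\end{align*}
The first gives \eqref{eq:first}, and the second gives \eqref{eq:second}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BannaiIto}
E.~Bannai and T.~Ito,
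\emph{Algebraic Combinatorics I: Association Schemes},
Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BrouwerCohenNeumaier}
A.~E. Brouwer, A.~M. Cohen and A.~Neumaier,
\emph{Distance-Regular Graphs},
Springer, Berlin, 1989.

\bibitem{CameronGoethalsSeidel}
P.~J. Cameron, J.-M. Goethals and J.~J. Seidel,
The Krein condition, spherical designs, Norton algebras and permutation groups,
\emph{Indag. Math.} \textbf{40} (1978), 196--206.

\bibitem{ChristandlSahinogluWalter}
M.~Christandl, M.~B. \c{S}ahino\u{g}lu and M.~Walter,
Recoupling coefficients and quantum entropies,
\emph{Ann. Henri Poincar\'e} \textbf{19} (2018), 385--410; arXiv:1210.0463.

\bibitem{Delsarte}
P.~Delsarte,
An algebraic approach to the association schemes of coding theory,
\emph{Philips Res. Rep. Suppl.} \textbf{10} (1973).

\bibitem{GreavesZhu}
G.~Greaves and H.~Zhu,
Quantum entropy and the Bannai--Ito multiplicity conjecture,
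arXiv:2609.12573 (2026).

\bibitem{LiebRuskai}
E.~H. Lieb and M.~B. Ruskai,
Proof of the strong subadditivity of quantum-mechanical entropy,
\emph{J. Math. Phys.} \textbf{14} (1973), 1938--1941.

\bibitem{Martin}
W.~J. Martin,
Scaffolds: a graph-based system for computations in Bose--Mesner algebras,
arXiv:2001.02346 (2020).

\bibitem{Pascasio}
A.~A. Pascasio,
On the multiplicities of the primitive idempotents of a $Q$-polynomial distance-regular graph,
\emph{European J. Combin.} \textbf{23} (2002), 1073--1078.

\bibitem{SaganCaughman}
B.~E. Sagan and J.~S. Caughman, IV,
The multiplicities of a dual-thin $Q$-polynomial association scheme,
\emph{Electron. J. Combin.} \textbf{8} (2001), \#N4.

\bibitem{Suzuki}
H.~Suzuki,
Imprimitive $Q$-polynomial association schemes,
\emph{J. Algebraic Combin.} \textbf{7} (1998), 165--180.

\bibitem{TaylorLevingston}
D.~E. Taylor and R.~Levingston,
Distance-regular graphs,
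in \emph{Combinatorial Mathematics}, Lecture Notes in Math. \textbf{686}, Springer, Berlin, 1978, 313--323.

\bibitem{Terwilliger}
P.~Terwilliger,
The subconstituent algebra of an association scheme (Part I),
\emph{J. Algebraic Combin.} \textbf{1} (1992), 363--388.

\end{thebibliography}

\end{document}
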